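\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{definition}[thm]{DEFINITION}
\newtheorem{proposition}[thm]{PROPOSITION}
\newtheorem{corollary}[thm]{COROLLARY}
\newtheorem{remark}[thm]{REMARK}

\title{On the global controllability of the Vlasov-Stokes system}
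\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Vlasov-Stokes system on the torus $\T^d$, $d\ge2$, is exactly controllable in any time, from any open set $\omega$, between data of any size. The fluid velocity remains bounded if the data are compactly supported, or if $\omega$ meets every closed hyperplane of the torus. Otherwise we let it become unbounded near two instants. This cannot be avoided: if the support of the control misses a closed hyperplane, no trajectory with bounded fluid velocity joins a Maxwellian, however small, to itself. We thus obtain a necessary and sufficient geometric condition for controllability by regular solutions, and a correction to an earlier small-data statement in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, $T>0$, $\lambda>0$, and let $\omega$ be a nonempty open subset of $\T^d:=\R^d/\Z^d$. This paper deals with the controlled Vlasov-Stokes system
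\begin{equation}\label{eq:VS}
\left\{\begin{array}{ll}
\partial_t f+v\cdot\nabla_x f+\lambda\div_v[(U-v)f]=1_\omega(x)G, & \text{in }[0,T]\times\T^d\times\R^d,\\
-\Delta_xU+\nabla_xp=j_f,\quad \div_xU=0, & \text{in }[0,T]\times\T^d,\\
\int_{\T^d}U(t,x)\ud x=0, & t\in[0,T],\\
f|_{t=0}=f_0,
\end{array}\right.
\end{equation}
where $j_f(t,x):=\int_{\R^d}vf(t,x,v)\ud v$. The state $f$ is the phase-space density of particles dragged by a viscous fluid of velocity $U$. The control $G$ emits and absorbs particles above $\omega$. The model goes back to P.-E. Jabin and B. Perthame \cite{JP}, and the control problem for \eqref{eq:VS} was posed by I. Moyano \cite{M} for $d=2$.

\subsection{Main results}

We look for a control such that $f(T)$ equals a prescribed state $f_1$. The Stokes system is solvable only when the total momentum vanishes and, as in \cite{M}, the control is required to preserve the total mass. We therefore assume that
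\begin{equation}\label{eq:compat}
\iint f_0\ud x\ud v=\iint f_1\ud x\ud v=:M,\qquad \iint vf_0\ud x\ud v=\iint vf_1\ud x\ud v=0 .
\end{equation}
Fix $m>d+1$, which is the decay needed to define $j_f$, and set
\begin{gather*}
\jap v:=1+|v|,\qquad N_m(f):=\sup_{x,v}\jap v^m|f(x,v)|,\\
\X_m:=\{f\in\C^1(\T^d\times\R^d);\ N_m(f)+N_m(\nabla_{x,v}f)<\infty\}.
\end{gather*}

\begin{definition}
A \emph{classical solution} is a function $f$ of class $\C^1$ in $(t,x,v)$ such that, for every $t$, $N_m(f(t))<\infty$, the Stokes system has a solution $U(t)$, and the Vlasov equation holds at every point. It is \emph{regular} on a compact time interval if $f(t)$ is bounded in $\X_m$ on that interval.
\end{definition}

For a regular solution, $U$ is continuous in time with values in $\C^1(\T^d)$.

\begin{definition}
A \emph{closed hyperplane} is a set $\Sigma_{k,c}:=\{x\in\T^d;\ k\cdot x=c \bmod 1\}$, where $c\in\R$ and $k\in\Z^d$ has coprime coordinates. A set satisfies the \emph{hyperplane condition} if it meets every closed hyperplane.
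\end{definition}

\begin{thm}\label{thm:main}
Let $d\ge2$, $m>d+1$, $\lambda>0$, $T>0$, and let $\omega\subset\T^d$ be any nonempty open set. Let $f_0,f_1\in\X_m$ satisfy \eqref{eq:compat}. There exist a compact set $K\subset\omega$, a control $G\in\C^0([0,T]\times\T^d\times\R^d)$ with
\[
G(t,x,v)=0\ \text{ for }x\notin K,\qquad \iint G(t,x,v)\ud x\ud v=0\ \text{ for all }t,
\]
and a classical solution $f$ of \eqref{eq:VS}, of constant mass, such that $f(T)=f_1$. It is unique among the classical solutions $\tilde f$ of \eqref{eq:VS} with $\sup_tN_m(\tilde f(t)-f(t))<\infty$. Moreover, $G$ and $f$ can be chosen as follows.
\begin{enumerate}
\item[(i)] If $\omega$ satisfies the hyperplane condition, or if $f_0$ and $f_1$ are compactly supported, then $f$ is regular on $[0,T]$.
\item[(ii)] In the remaining cases, $f\in\C^0([0,T];L^1)$ and there are $0<t_0<t_1<T$ such that $f$ is regular on $[t_0,t_1]$ and on the compact subintervals of $[0,t_0)$ and $(t_1,T]$. Outside $[t_0,t_1]$, one has $\|U(t)\|_{L^\infty}\le C\dist(t,[t_0,t_1])^{-2}$.
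\end{enumerate}
\end{thm}

The next result shows that a non-integrable singularity of $U$ is in general unavoidable in (ii), even for small data.

\begin{thm}\label{thm:obstruction}
Let $K\subset\T^d$ be a closed set which misses some closed hyperplane, and let $f_0=\eta e^{-|v|^2}$ with $\eta\neq0$. Let $f$ be a classical solution of \eqref{eq:VS} whose source $1_\omega G$ vanishes for $x\notin K$, and assume that $U\in L^1(0,T;\C^0(\T^d))$. Then $f(T)\ne f_0$, and $f(T)$ is not compactly supported.
\end{thm}

The two theorems immediately give the following characterisation.

\begin{corollary}\label{cor}
Consider regular solutions, and controls whose support in $x$ lies in a compact subset of $\omega$. For any $T>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] any $f_0,f_1\in\X_m$ satisfying \eqref{eq:compat} can be joined in time $T$;
\item[(b)] the same holds for all sufficiently small $f_0,f_1\in\X_m$;
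\item[(c)] $\omega$ satisfies the hyperplane condition.
\end{enumerate}
\end{corollary}

\begin{remark}
For $d=2$, condition (c) says that $\omega$ meets every closed geodesic. For $d\geq3$ it is much weaker than asking that all geodesics meet $\omega$: any neighbourhood of the union of the $d$ coordinate circles satisfies it.
\end{remark}

In case (i), nonnegative data having some mass above $\omega$ can be joined by a nonnegative solution (Proposition \ref{prop:positive}).

\subsection{Previous work}

\subsubsection{The controllability of kinetic equations}
The subject starts with the work of O. Glass \cite{G} on the Vlasov-Poisson system. He proved a small-data result for $d=2$ and any $\omega$, and a large-data result in any dimension when $\omega$ \emph{contains} a closed hyperplane. O. Glass and D. Han-Kwan added external forces in \cite{GHK1} and studied the Vlasov-Maxwell system in \cite{GHK2}. For the two-dimensional Vlasov-Navier-Stokes system, I. Moyano \cite{M2} obtained local null-controllability in large time when $\omega$ contains a strip.

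\subsubsection{The Vlasov-Stokes system}
The closest work is \cite{M}, which we quote in its arXiv version. Its Theorem 1.1 states exact controllability for $d=2$, $\lambda=1$, any $\omega$, and small data in a subclass of $\X_{\gamma+1}$, $\gamma>2$. Theorem \ref{thm:main} removes the smallness assumption and the restrictions on $d$ and $\lambda$. We know of no earlier result on \eqref{eq:VS} for large data or for $d\ge3$.

The solutions of \cite[Section 4.3]{M} are regular, with $m=\gamma+1$. By Theorem \ref{thm:obstruction}, \emph{the statement of \cite{M} does not hold for every $\omega$ in that class}. Indeed, one may take for $\omega$ a small disc and $f_0=f_1=\eta e^{-|v|^2}$ with $\eta$ small. The gap is in \cite[Proposition A.2]{M}, on which the treatment of large velocities rests. That proposition asks for a periodic function $\theta$ whose gradient is uniformly close to a rational direction $e$ outside a strip parallel to $e$. However, $e\cdot\nabla\theta$ has zero integral on each closed geodesic of direction $e$.

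\subsection{Strategy of the proof}

\subsubsection{The obstruction}
A very fast particle moving along a closed hyperplane only feels the average of $U$ over it. A divergence-free field of zero mean has no flux through a closed hyperplane, so the particle cannot be pushed away. For subtori of codimension at least two there is no such constraint (Lemma \ref{lem:span}).

\subsubsection{The return method}
As in \cite{G,GHK1,M}, we use J.-M. Coron's return method \cite{C}. A strong reference field, generated from $\omega$, drives the particles to $\omega$, where they are absorbed. The use of time reversal, and of a scaling to handle large data, also comes from \cite{G}. For \eqref{eq:VS}, the scaling makes the coupling small provided that the accelerated particles do not concentrate.

\subsubsection{The three steps}
\begin{description}
\item[Step 1] We bring the particles of bounded velocity to $\omega$ without creating caustics. To do so, we imitate the flows of Stokes fields by a succession of impulses, each much shorter than the preceding one. The covering argument is the one used by Coron for the Euler equations \cite[Chapter 6]{C}. See \cite{GHo} for related Lagrangian control of Stokes flows.
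\item[Step 2] Under the hyperplane condition, we catch all the other particles by induction on the rank of the lattice of resonances of their velocity. This classification of velocities is borrowed from the study of the Schr\"odinger equation on tori \cite{AM}.
\item[Step 3] A fixed point gives an absorbed solution. Without the hyperplane condition a tail of fast particles survives. We then repeat the procedure on infinitely many shrinking time intervals, in the spirit of \cite{LR}.
\end{description}

\subsubsection{Notation}
We write $\St$ for the solution operator of the Stokes system (see the Appendix). It is bounded from $L^\infty(\T^d)$ to $\C^1(\T^d)$. We fix two concentric open balls $B_0\Subset B\Subset\omega$ of radius less than $1/2$, and $\beta\in\C_c^\infty(B_0)$ with $\beta\geq 0$ and $\int\beta=1$. For a function $h(x,v)$ we set
\[
M_h:=\iint h\ud x\ud v,\qquad P_h:=\iint vh\ud x\ud v,\qquad J_h:=j_h-\beta P_h,
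\]
so that $J_h$ has zero mean.

\subsubsection{Structure of the article}
Section 2 concerns the characteristics and contains the proof of Theorem \ref{thm:obstruction}. The reference field is built in Section 3 and the fixed point is performed in Section 4. Theorem \ref{thm:main} is proved in Section 5, and Section 6 lists some open questions.

\section{The characteristic equations}

\subsection{Basic estimates}
Let $L>0$, $\kappa\in\R$ and $b\in\C^0([0,L];\C^1(\T^d;\R^d))$. We denote by $Z(t,s,z)=(X,V)(t,s,z)$ the solution of
\begin{equation}\label{eq:char}
\dot X=V,\qquad \dot V=b(t,X)-\kappa V
\end{equation}
which equals $z=(x,v)$ at time $s$. It is of class $\C^1$ in $(t,s,z)$, and
\begin{equation}\label{eq:V}
V=e^{-\kappa(t-s)}v+\int_s^te^{-\kappa(t-\tau)}b(\tau,X(\tau,s,z))\ud\tau,\qquad \det D_zZ=e^{-d\kappa(t-s)}.
\end{equation}
Let $\tilde Z$ be the flow of a second field $\tilde b$. By \eqref{eq:V} and Gronwall's lemma,
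\begin{equation}\label{eq:flow}
\jap V\le C\jap v,\qquad |D_zZ|\le C,\qquad \dist(Z,\tilde Z)\le C\Big|\int_s^t\|b(\tau)-\tilde b(\tau)\|_{L^\infty}\ud\tau\Big|,
\end{equation}
where $C$ depends only on upper bounds for $L$, $|\kappa|$ and $\|b\|_{\C^0_t\C^1_x}$. Finally, a $\C^1$ solution of $\partial_tF+v\cdot\nabla_xF+\div_v[(b-\kappa v)F]=\Gamma$ satisfies
\begin{equation}\label{eq:transport}
\frac{\ud}{\ud t}\big[e^{-d\kappa t}F(t,Z)\big]=e^{-d\kappa t}\,\Gamma(t,Z).
\end{equation}

\subsection{Averaging at large velocities}
A subgroup $\Lambda\subset\Z^d$ is \emph{primitive} if $\Lambda=\Z^d\cap\Lambda_\R$, where $\Lambda_\R$ is its real span. Let $\pi_\Lambda$ be the orthogonal projection onto $\Lambda_\R$. The image $H_\Lambda$ of $\Lambda_\R^\perp$ in $\T^d$ is a subtorus of codimension $\rk\Lambda$. For a function $\phi$ and a vector field $u$ on $\T^d$, we set
\[
\phi_\Lambda(x):=\int_{H_\Lambda}\phi(x+y)\ud y,\qquad u^\Lambda:=\pi_\Lambda u_\Lambda,
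\]
where $\mathrm dy$ is the Haar probability measure. The map $\phi\mapsto\phi_\Lambda$ keeps exactly the Fourier modes which belong to $\Lambda$.

We say that a sequence $(v_n)$ in $\R^d$ has \emph{type} $\Lambda$ if $k\cdot v_n$ converges for $k\in\Lambda$ and $|k\cdot v_n|\to\infty$ for $k\in\Z^d\setminus\Lambda$. In this case $\Lambda$ is a primitive subgroup and $\pi_\Lambda v_n$ converges. By diagonal extraction, every sequence has a subsequence which has a type.

\begin{lemma}\label{lem:average}
Let $(v_n)$ have type $\Lambda$ and let $(\kappa_n)$ be bounded. Let $X_n:[0,L]\to\T^d$ be $\C^1$ curves such that $\dot X_n(t)-e^{-\kappa_nt}v_n$ is bounded uniformly in $t$ and $n$. Then, for every $\phi\in L^1(0,L;\C^0(\T^d))$,
\[
\sup_{0\le t\le L}\Big|\int_0^t(\phi-\phi_\Lambda)(s,X_n(s))\ud s\Big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By density we may take $\phi=\alpha(s)e^{2\pi ik\cdot x}$ with $\alpha\in\C^1$ and $k\notin\Lambda$, so that $\phi_\Lambda=0$. Write $X_n=\sigma_nv_n+R_n$, where $\sigma_n(s)=\int_0^se^{-\kappa_n\tau}\ud\tau$ and $\dot R_n$ is uniformly bounded. The integrand is
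\[
\big(\alpha(s)e^{\kappa_ns}e^{2\pi ik\cdot R_n(s)}\big)\,\dot\sigma_n(s)e^{2\pi i\sigma_n(s)k\cdot v_n}.
\]
The first factor is bounded in $\C^1$. An integration by parts shows that the integral is $O(|k\cdot v_n|^{-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obstruction}}
Assume that $\Sigma_{k,c}\cap K=\emptyset$ and pick $x\in\Sigma_{k,c}$. Choose $\xi\in k^\perp$ such that $l\cdot\xi\ne0$ for all $l\in\Z^d\setminus\Z k$. This only excludes countably many proper subspaces of $k^\perp$. The sequence $(n\xi)$ has type $\Lambda=\Z k$. Since $U$ is divergence free and has zero mean, $k\cdot\widehat U(t,l)=0$ for all $l\in\Z k$. In other words, $(k\cdot U)_\Lambda=0$.

By Carath\'eodory's existence theorem, \eqref{eq:char} with $b=\lambda U$ and $\kappa=\lambda$ has an absolutely continuous solution $(X_n,V_n)$ on $[0,T]$ starting from $(x,n\xi)$. Formulas \eqref{eq:V} and \eqref{eq:transport} remain valid along it, the latter almost everywhere, because $f$ is $\C^1$. In particular $V_n(t)=e^{-\lambda t}n\xi+O(1)$. By Lemma \ref{lem:average},
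\[
k\cdot V_n(t)=\lambda e^{-\lambda t}\int_0^te^{\lambda s}\,k\cdot U(s,X_n(s))\ud s\longrightarrow0
\]
uniformly on $[0,T]$. Hence $k\cdot X_n\to c$ uniformly, and $X_n$ avoids $K$ for $n$ large. Then \eqref{eq:transport} gives
\[
f(T,X_n(T),V_n(T))=\eta\,e^{d\lambda T}e^{-n^2|\xi|^2}\neq0 .
\]
Since $|V_n(T)|\to\infty$, the function $f(T)$ is not compactly supported. If $f(T)$ were equal to $f_0$, we would get $|V_n(T)|^2=n^2|\xi|^2-d\lambda T$. This contradicts $|V_n(T)|=e^{-\lambda T}n|\xi|+O(1)$. \qed

\section{Construction of a reference field}

Consider the vector space
\[
\A:=\Big\{u=\St\varphi;\ \varphi\in\C_c^\infty(B;\R^d),\ \int\varphi=0,\ u=0\text{ on }B_0\Big\}.
\]
A field is \emph{admissible} on $[0,L]$ if it is a finite sum $E(t,x)=\sum\alpha_i(t)u_i(x)$ with $\alpha_i\in\C_c^\infty(0,L)$ and $u_i=\St\varphi_i\in\A$. We then have $E=\St\Phi_E$, with $\Phi_E:=\sum\alpha_i\varphi_i$. Admissible fields can be concatenated in time. The vanishing on $B_0$ is only needed for case (ii) of Theorem \ref{thm:main}.

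\subsection{Low velocities}

\begin{proposition}\label{prop:low}
Let $\Lambda$ be primitive with $\rk\Lambda\ge2$, and let $R>0$. There exist $L>0$ and an admissible field $E$ on $[0,L]$ such that the solutions $Y(t;x,w)$ of
\begin{equation}\label{eq:averaged}
\ddot Y=E^\Lambda(t,Y),\qquad Y(0)=x,\quad\dot Y(0)=w,
\end{equation}
satisfy, for all $x\in\T^d$ and $|w|\le R$:
\begin{enumerate}
\item[(a)] $Y(t;x,w)\in B+H_\Lambda$ for some $t\in[0,L]$;
\item[(b)] $\det D_xY(t;x,w)>0$ for all $t\in[0,L]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=H_\Lambda$ and $r=\rk\Lambda$.

\emph{Step 1. First-order dynamics.} Let $\mathcal G$ be the group generated by the flows $\exp(su^\Lambda)$, $u\in\A$. Its elements commute with the translations by $H$. Let $O$ be the set of points that some element of $\mathcal G$ sends into $B+H$. This set is open, contains $B+H$, and is invariant under $\mathcal G$ and $H$.

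Suppose that $x\notin O$. By Lemma \ref{lem:span}, there are $u_1,\dots,u_r\in\A$ such that the vectors $u_i^\Lambda(x)$ form a basis of $\Lambda_\R$. The map
\[
\R^r\times H\ni(s_1,\dots,s_r,y)\longmapsto\exp(s_1u_1^\Lambda)\circ\dots\circ\exp(s_ru_r^\Lambda)(x)+y
\]
is a local diffeomorphism at the origin, and its values lie outside $O$. So the complement of $O$ is open, and $O=\T^d$ by connectedness.

By compactness, there are $g_1,\dots,g_p\in\mathcal G$ and $\eta>0$ such that, for each $x$, the ball of radius $2\eta$ centred at one of the points $g_l(x)$ lies in $B+H$.

\emph{Step 2. Discretisation.} Fix $\alpha\in\C_c^\infty(0,1)$ with $\int_0^1(1-s)\alpha(s)\ud s=1$. For a smooth field $u$, let $Q_u(s;y,z)$ solve $\ddot Q=\alpha(s)u(Q)$ with $Q(0)=y$ and $\dot Q(0)=z$. Put $\mathcal T_u(y):=Q_u(1;y,0)$. From
\[
Q_{u/n}(s;y,0)=y+\frac1n\int_0^s(s-\tau)\alpha(\tau)\,u\big(Q_{u/n}(\tau;y,0)\big)\ud\tau
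\]
we get, uniformly in $s\in[0,1]$ and $y$,
\[
D_yQ_{u/n}(s;y,0)=\mathrm{Id}+O(n^{-1}),\qquad\mathcal T_{u/n}(y)=y+n^{-1}u(y)+O(n^{-2}).
\]
Hence $(\mathcal T_{u/n})^n\to\exp(u)$ uniformly, as for Euler's scheme.

Write $g_1,\ g_2g_1^{-1},\dots,\ g_pg_{p-1}^{-1}$ as products of maps $\exp(u^\Lambda)$ with $u\in\A$, and replace each factor by $(\mathcal T_{u^\Lambda/n})^n$ with $n$ large. We obtain a finite list $u_1,\dots,u_N\in\A$ with the following properties, where $Q_i:=Q_{u_i^\Lambda}$, $\mathcal T_i:=\mathcal T_{u_i^\Lambda}$ and $\Psi_i:=\mathcal T_i\circ\dots\circ\mathcal T_1$:
\begin{itemize}
\item $\det D_yQ_i(s;y,0)>0$ for all $i$, $y$ and $s\in[0,1]$;
\item for each $x$, the ball of radius $\eta$ centred at one of the points $\Psi_i(x)$ lies in $B+H$.
\end{itemize}

\emph{Step 3. Separation of time scales.} Choose $0<\eta_0\le\dots\le\eta_N<\eta$ such that $\mathrm{Lip}(\mathcal T_i)\,\eta_{i-1}<\eta_i$. We construct $0=s_0<\dots<s_N=L$ by induction, setting
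\[
E(t,x):=\tau_i^{-2}\alpha\Big(\frac{t-s_{i-1}}{\tau_i}\Big)u_i(x)\quad\text{on }[s_{i-1},s_i],\qquad\tau_i:=s_i-s_{i-1}.
\]
We require that, for all $x$ and $|w|\le R$, property (b) holds on $[0,s_i]$ and $\dist(Y(s_i),\Psi_i(x))\le\eta_i$. This is true for $i=0$, with $\Psi_0=\mathrm{Id}$.

Assume it for $i-1$. Then $Y(s_{i-1})$ and $\dot Y(s_{i-1})$ are smooth functions of $(x,w)$ which do not depend on $\tau_i$, and
\[
Y(s_{i-1}+\tau_is)=Q_i\big(s;Y(s_{i-1}),\tau_i\dot Y(s_{i-1})\big),\qquad s\in[0,1].
\]
As $\tau_i\to0$, the right-hand side tends to $Q_i(s;Y(s_{i-1}),0)$, together with its $x$-derivatives, uniformly in $s$, $x$ and $|w|\le R$. The limit has a positive Jacobian in $x$. At $s=1$, it lies within $\mathrm{Lip}(\mathcal T_i)\eta_{i-1}$ of $\Psi_i(x)$. Any sufficiently small $\tau_i$ is therefore suitable. This completes the induction, and (a) follows from $\eta_i<\eta$.
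\end{proof}

\subsection{Large velocities}
In this subsection $\omega$ satisfies the hyperplane condition. There is then an open set $\omega'$, with $B\subset\omega'\Subset\omega$, which also satisfies it. Indeed, $B$ meets every $\Sigma_{k,c}$ with $|k|$ large. For each of the finitely many other $k$, the images under $x\mapsto k\cdot x$ of the balls compactly contained in $\omega$ cover $\R/\Z$, and we extract a finite subcover. We fix $\chi\in\C_c^\infty(\omega;[0,1])$ equal to $1$ on $\omega'$.

\begin{proposition}\label{prop:high}
Every admissible field on $[0,L_0]$ extends to an admissible field $E$ on some interval $[0,L]$ with the following property. There is $\delta>0$ such that every solution of
\begin{equation}\label{eq:perturbed}
\ddot X=E(t,X)+W(t)-\kappa\dot X,
\end{equation}
with $W$ continuous, $\|W\|_{L^\infty}\le\delta$ and $|\kappa|\le\delta$, satisfies $\int_0^L\chi(X(t))\ud t\ge\delta$.
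\end{proposition}

\begin{proof}
Let $E$ be admissible on an interval $[0,L]$. Call \emph{bad} a sequence $(X_n)$ of solutions of \eqref{eq:perturbed}, with parameters $(W_n,\kappa_n)$, such that
\[
\|W_n\|_{L^\infty}+|\kappa_n|+\int_0^L\chi(X_n)\ud t\longrightarrow0,
\]
$X_n(0)$ converges to some $x$, and $\dot X_n(0)$ has some type $\Lambda$. We call $\rk\Lambda$ its rank and $w:=\lim\pi_\Lambda\dot X_n(0)$ its limit velocity. It is enough to find an extension which has no bad sequence.

\emph{Step 1. The limit trajectory.} Given a bad sequence, let $Y_n(t):=X_n(0)+\int_0^t\pi_\Lambda\dot X_n\ud s$, so that $X_n-Y_n\in H_\Lambda$. By \eqref{eq:V}, $\dot Y_n$ is uniformly bounded and Lemma \ref{lem:average} applies to $X_n$. It gives, uniformly in $t$,
\[
\dot Y_n(t)=w+\int_0^tE^\Lambda(s,Y_n(s))\ud s+o(1).
\]
By Gronwall's lemma, $Y_n$ converges uniformly to the solution $Y$ of \eqref{eq:averaged}. Lemma \ref{lem:average} also gives $\int_0^L\chi_\Lambda(Y)\ud t=\lim\int_0^L\chi(X_n)\ud t=0$. Since $\chi_\Lambda>0$ on $\omega'+H_\Lambda$, we conclude that
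\begin{equation}\label{eq:avoid}
Y(t)\notin\omega'+H_\Lambda\quad\text{for all }t\in[0,L].
\end{equation}
If $\rk\Lambda=0$, then $H_\Lambda=\T^d$. If $\rk\Lambda=1$, the translates of $H_\Lambda$ are closed hyperplanes. In both cases $\omega'+H_\Lambda=\T^d$. Hence no admissible field has a bad sequence of rank at most one.

\emph{Step 2. Compactness.} Assume that $E$ has no bad sequence of rank less than $r$. We claim that the bad sequences of rank $r$ have finitely many types, and that their limit velocities form a bounded set.

If not, there are bad sequences of rank $r$, with types $\Lambda_i$ and limit velocities $w_i$, $i\geq1$, such that either the $\Lambda_i$ are pairwise distinct or $|w_i|\to\infty$. In the $i$-th sequence, choose a term for which $\|W\|_{L^\infty}+|\kappa|+\int\chi(X)\ud t\le1/i$ and whose initial velocity $v^i$ satisfies
\[
|\pi_{\Lambda_i}v^i-w_i|\le1,\qquad|k\cdot v^i|\ge i\quad\text{for all }k\in\Z^d\setminus\Lambda_i\text{ with }|k|\le i.
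\]
After extraction, these terms form a bad sequence. Its type $\Lambda$ has rank at least $r$. For $k\in\Lambda$, the sequence $k\cdot v^i$ is bounded, so $k\in\Lambda_i$ for $i$ large. As $\Lambda$ is finitely generated, $\Lambda\subset\Lambda_i$ for $i$ large. Both groups are primitive and $\rk\Lambda\ge\rk\Lambda_i$, so they are equal. Then $\pi_{\Lambda_i}v^i$ converges and $w_i$ is bounded. This contradicts both alternatives.

\emph{Step 3. Induction on the rank.} Let $2\le r\le d$, and assume that $E$ has no bad sequence of rank less than $r$. Let $\Lambda_1,\dots,\Lambda_p$ be the types, and $R$ the bound on the limit velocities, given by Step 2. For $l=1,\dots,p$ in turn, append to the field already constructed the one given by Proposition \ref{prop:low} for $\Lambda_l$ and the radius $R+\int\|E(t)\|_{L^\infty}\ud t$. Here the integral is taken over all the preceding times.

A bad sequence for the extended field restricts to a bad sequence for the original one, with the same type and limit velocity. If its rank is at most $r$, its type is thus some $\Lambda_l$, and $|w|\le R$. At the beginning of the $l$-th new interval, $|\dot Y|$ does not exceed the chosen radius. So $Y$ meets $B+H_{\Lambda_l}$ during that interval, contrary to \eqref{eq:avoid}. The extended field therefore has no bad sequence of rank at most $r$. We conclude by taking $r=2,\dots,d$ successively.
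\end{proof}

\subsection{The reference field and the absorption rate}
The set $\omega$ is again arbitrary.

\begin{proposition}\label{prop:reference}
There exist $L\ge L_0>0$, an admissible field $E$ on $[0,L]$, a nonnegative function $a\in\C_c^\infty((0,L)\times\omega)$ and $\delta\in(0,1)$ with the following property. If $|\kappa|\le\delta$, $W\in\C^0([0,L];\C^1(\T^d;\R^d))$ and $\|W\|_{\C^0_t\C^1_x}\le\delta$, then the flow of \eqref{eq:char} with $b=E+W$ satisfies:
\begin{enumerate}
\item[(R1)] for $|v|\le1$ and $t\le L_0$, the map $x\mapsto X(t,0,x,v)$ is a diffeomorphism of $\T^d$ with Jacobian at least $\delta$;
\item[(R2)] for $|v|\le1$ and all $x$, $\int_0^{L_0}a(t,X(t,0,x,v))\ud t\ge1$;
\item[(R3)] if $\omega$ satisfies the hyperplane condition, $\int_0^La(t,X(t,0,x,v))\ud t\ge1$ for all $(x,v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{prop:low} with $\Lambda=\Z^d$ and $R=1$ gives a field $E=E^\Lambda$ on an interval $[0,L_0]$. Under the hyperplane condition, we extend it by Proposition \ref{prop:high}. Otherwise we put $L=L_0$ and take any $\chi\in\C_c^\infty(\omega;[0,1])$ equal to $1$ on $B$.

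For $\kappa=0$ and $W=0$, the quantities $\det D_xX$ and $\int_0^{L_0}\chi(X)\ud t$ are positive for $|v|\le1$ and $t\le L_0$. By compactness and continuous dependence, they are at least some $c>0$ for all small $(\kappa,W)$. A local diffeomorphism of $\T^d$ homotopic to the identity is a covering of degree one, which gives (R1).

Under the hyperplane condition we may also assume, after decreasing $c$, that $\int_0^L\chi(X)\ud t\ge c$ for all $(x,v)$. We take $a:=2c^{-1}\zeta(t)\chi(x)$, where $\zeta\in\C_c^\infty((0,L);[0,1])$ equals $1$ on $[c/4,L-c/4]$.
\end{proof}

\section{Fixed point argument}

For $\mu=\pm\lambda$, we first solve the \emph{reduced system}
\begin{equation}\label{eq:reduced}
\partial_th+v\cdot\nabla_xh+\mu\div_v[(U-v)h]=g,\qquad U=\St(\Phi+J_h),
\end{equation}
in which both the source $g$ and the force $\Phi(t,x)$ are controls. For $0<\eps\le1$ we set
\[
D_\eps h:=|h|+|\nabla_vh|+\eps|\nabla_xh|,\qquad N_{m,\eps}(h):=\sup_{x,v}\,(\eps^{-1}+|v|)^m|h(x,v)|.
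\]
Note that $N_m\le N_{m,\eps}\le\eps^{-m}N_m$.

\begin{proposition}\label{prop:stage}
There are $c_0>0$ and $C_0\ge1$, depending only on $d$, $m$, $\lambda$, $\beta$ and the objects of Proposition \ref{prop:reference}, with the following property. Let $\mu=\pm\lambda$, $h_0\in\X_m$ and $\eps\in(0,1]$. Assume that
\[
\eps(1+A)\le c_0,\qquad\text{where }A:=N_m(D_\eps h_0),
\]
and let $\Phi(t,x):=\mu^{-1}\eps^{-2}\Phi_E(t/\eps,x)$. Then \eqref{eq:reduced} has a $\C^1$ solution $h$ on $[0,\eps L]$ with $h(0)=h_0$, for a continuous source $g$ which vanishes wherever $a(t/\eps,x)=0$. Moreover:
\begin{enumerate}
\item[(a)] $N_{m,\eps}\big(D_\eps h(t)+\eps|g(t)|\big)\le C_0N_{m,\eps}(D_\eps h_0)$ for all $t\in[0,\eps L]$;
\item[(b)] $N_{m,\eps}(D_\eps h(\eps L))\le C_0A$;
\item[(c)] $h(\eps L)=0$ if $\omega$ satisfies the hyperplane condition, or if $h_0$ vanishes for $|v|>1/\eps$.
\end{enumerate}
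\end{proposition}

The proof occupies the next two subsections.

\subsection{Definition of the operator}
Set $\kappa:=\eps\mu$ and
\[
F(s,x,w):=\eps^{-d}h(\eps s,x,w/\eps),\qquad\Gamma(s,x,w):=\eps^{1-d}g(\eps s,x,w/\eps).
\]
Then $J_F(s)=\eps J_h(\eps s)$, and \eqref{eq:reduced} becomes
\begin{equation}\label{eq:scaled}
\partial_sF+w\cdot\nabla_xF+\div_w\big[(E+\kappa\St J_F-\kappa w)F\big]=\Gamma,\qquad s\in[0,L].
\end{equation}
The initial datum $F_0(x,w)=\eps^{-d}h_0(x,w/\eps)$ satisfies $|F_0|\le A\eps^{-d}\jap{w/\eps}^{-m}$. Therefore
\begin{equation}\label{eq:F0}
\int_{\R^d}\sup_x|F_0(x,w)|\ud w\le CA,\qquad|F_0(x,w)|\le CA\jap w^{-m}\quad\text{for }|w|\ge1,
\end{equation}
with $C$ independent of $\eps$.

Let $\mathscr B$ be the closed ball of radius $C_1A$ in $\C^0([0,L]\times\T^d;\R^d)$, where $C_1$ is fixed below. We take $c_0$ so small that $|\kappa|\le\delta$ and $\|\kappa\St J\|_{\C^0_t\C^1_x}\le\delta$ for all $J\in\mathscr B$. Given $J\in\mathscr B$, let $Z$ be the flow of \eqref{eq:char} with $b=E+\kappa\St J$. It satisfies (R1)--(R3), as well as \eqref{eq:flow} with a constant independent of $\eps$, $h_0$, $J$ and $C_1$.

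With $\theta(I):=\max(1-I,0)^2$, we define $F_J$ and $\Gamma_J$ by
\begin{equation}\label{eq:FJ}
\begin{aligned}
I(s,z)&:=\int_0^sa(\tau,X(\tau,0,z))\ud\tau,\\
F_J(s,Z(s,0,z))&:=e^{d\kappa s}\,\theta(I(s,z))\,F_0(z),\\
\Gamma_J(s,Z(s,0,z))&:=e^{d\kappa s}\,a(s,X(s,0,z))\,\theta'(I(s,z))\,F_0(z).
\end{aligned}
\end{equation}
Then $F_J$ is $\C^1$ and $\Gamma_J$ is continuous. They solve \eqref{eq:scaled} with $J$ in place of $J_F$. We define $\V[J]:=J_{F_J}$, which is a continuous function by dominated convergence.

\subsection{Existence of a fixed point}

\subsubsection{The ball is invariant}
Here the constants $C$ do not depend on $\eps$, $h_0$, $J$ or $C_1$. Write $F_J=F^\flat+F^\sharp$, where $F^\flat$ is the part carried by the characteristics of initial velocity $|w|\le1$. By \eqref{eq:flow} and \eqref{eq:F0}, we have $|F^\sharp|\le CA\jap w^{-m}$. Thus $\int|w||F^\sharp|\ud w\le CA$.

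By (R2), $F^\flat$ vanishes for $s\ge L_0$. For $s\le L_0$ and any continuous $\phi\ge0$ on $\T^d$, we use successively \eqref{eq:V}, (R1) and \eqref{eq:F0} to get
\begin{align*}
\iint\phi(x)|w||F^\flat(s,x,w)|\ud x\ud w&\le C\int_{|w|\le1}\int_{\T^d}\phi(X(s,0,x,w))|F_0(x,w)|\ud x\ud w\\
&\le C\delta^{-1}\|\phi\|_{L^1}\int_{\R^d}\sup_x|F_0(x,w)|\ud w\le CA\|\phi\|_{L^1}.
\end{align*}
It follows that $\|j_{F_J}\|_{L^\infty}\le CA$, and then $\|\V[J]\|_{L^\infty}\le CA$. We take this last constant as $C_1$. Then $\V(\mathscr B)\subset\mathscr B$.

\subsubsection{Contraction}
Here the constants may depend on $\eps$ and $h_0$. Let $J_1,J_2\in\mathscr B$ and $\Delta(s):=\int_0^s\|J_1(\tau)-J_2(\tau)\|_{L^\infty}\ud\tau$. By \eqref{eq:flow}, the two backward characteristics through a point $(s,x,w)$ stay within $C\Delta(s)$ of each other on $[0,s]$. So do the two integrals of $a$ along them. Their velocities at time $0$ are $e^{\kappa s}w+O(1)$, and $F_0\in\X_m$. Hence
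\[
|F_{J_1}-F_{J_2}|(s,x,w)\le C\jap w^{-m}\Delta(s),\qquad\|\V[J_1](s)-\V[J_2](s)\|_{L^\infty}\le C\Delta(s).
\]
The $n$-th iterate of $\V$ thus has Lipschitz constant at most $(CL)^n/n!$, and $\V$ has a fixed point $J$. The pair $(F,\Gamma)=(F_J,\Gamma_J)$ solves \eqref{eq:scaled}.

\subsubsection{Proof of (a), (b) and (c)}
By \eqref{eq:flow}, $\nabla_zI$ is uniformly bounded. Let $(x_0,w_0)=Z(0,s,x,w)$. Then \eqref{eq:FJ} gives $\jap w\le C\jap{w_0}$ and
\[
(|F|+|\Gamma|)(s,x,w)\le C|F_0|(x_0,w_0),\qquad|\nabla F|(s,x,w)\le C(|F_0|+|\nabla F_0|)(x_0,w_0),
\]
where $\nabla=\nabla_{x,w}$ and $C$ is independent of $\eps$ and $h_0$. In the original variables, with $v_0=w_0/\eps$, this yields
\[
(D_\eps h+\eps|g|)(t,x,v)\le C\,D_\eps h_0(x_0,v_0),\qquad\eps^{-1}+|v|\le C(\eps^{-1}+|v_0|).
\]
This proves (a). At $t=\eps L$, by (R2), $h$ and its gradient vanish on the open set where $|v_0|<1/\eps$. Elsewhere $\eps^{-1}+|v_0|\le2\jap{v_0}$, which proves (b). Finally, (c) follows from (R3) or (R2), respectively. \qed

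\subsection{Back to the Vlasov-Stokes system}\label{sec:back}
We shall use three observations about the solutions given by Proposition \ref{prop:stage}.

\emph{Time reversal.} If $(h,\Phi,g)$ solves \eqref{eq:reduced} with $\mu=-\lambda$, then
\[
\big(h(T-t,x,-v),\ -\Phi(T-t,x),\ -g(T-t,x,-v)\big)
\]
solves it with $\mu=\lambda$. Indeed, $J_h$ and $U$ change sign.

\emph{Gluing.} The functions $\Phi$ and $g$ vanish near the ends of their time interval. Suppose that two such solutions, one of which may be zero, agree at a common endpoint. Then $U$ is continuous there, and so is $\partial_th$ by the equation. They therefore glue into a $\C^1$ solution.

\emph{Realisation of the force.} Let $\mu=\lambda$. Integrate \eqref{eq:reduced} in $x$, then in $v$ against $1$ and $v$, using a cut-off in $v$. Since $m>d+1$, we find that $M_h$ and $P_h$ are $\C^1$, with
\[
\dot M_h=\iint g\ud x\ud v,\qquad\dot P_h=\iint\big(\lambda(U-v)h+vg\big)\ud x\ud v.
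\]
Fix a radial function $\psi_0\in\C_c^\infty(\R^d)$, nonnegative, of integral $1$, supported in $\{1\le|v|\le2\}$. Let $\psi(v)$ be the multiple of $v\psi_0(v)$ such that $\int v\otimes\psi\ud v=\mathrm{Id}$. As in \cite{M}, we produce the force by a profile which is odd in $v$. Given a positive $\C^1$ function $R(t)$, set
\begin{equation}\label{eq:f}
f:=h+(M-M_h)\,\beta(x)\psi_0(v)+(\Phi-\beta P_h)\cdot R^{-d-1}\psi(v/R).
\end{equation}
Then $M_f=M$ and $j_f=\Phi+J_h$, which has zero mean. So the fluid velocity of $f$ is the field $U$ of \eqref{eq:reduced}. Define
\begin{equation}\label{eq:G}
G:=\partial_tf+v\cdot\nabla_xf+\lambda\div_v[(U-v)f].
\end{equation}
This function is continuous, and $\iint G=\iint g-\dot M_h=0$. It vanishes for $x\notin K$, where $K\subset\omega$ is the union of $\overline B$ and the projection of $\supp a$. Thus $f$ is a regular solution of the Vlasov-Stokes system with control $G$.

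\subsection{Uniqueness}
The following argument is classical (see \cite{UO} and \cite[Section 4.3]{M}).

\begin{lemma}\label{lem:unique}
Let $f$ be a regular solution on $[s_1,s_2]$. Let $\tilde f$ be a classical solution with the same control, such that $\tilde f(s_1)=f(s_1)$ and $\sup_tN_m(\tilde f(t))<\infty$. Then $\tilde f=f$.
\end{lemma}

\begin{proof}
By dominated convergence, the field $\tilde U$ of $\tilde f$ belongs to $\C^0_t\C^1_x$. Let $\tilde Z$ be its flow, $\phi:=\tilde f-f$ and $W:=\tilde U-U=\St j_\phi$. By \eqref{eq:transport},
\begin{multline}\label{eq:duhamel}
\phi(t,z)=e^{d\lambda(t-s_1)}\phi(s_1,\tilde Z(s_1,t,z))\\
-\lambda\int_{s_1}^te^{d\lambda(t-s)}(W\cdot\nabla_vf)(s,\tilde Z(s,t,z))\ud s.
\end{multline}
The first term vanishes, and $\|W\|_{L^\infty}\le CN_m(\phi)$. By \eqref{eq:flow}, we obtain $N_m(\phi(t))\le C\int_{s_1}^tN_m(\phi(s))\ud s$. Hence $\phi=0$.
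\end{proof}

\section{End of the proof}

\subsection{Proof of Theorem \ref{thm:main} in case (i)}
Take $\eps<T/(2L)$ so small that Proposition \ref{prop:stage}, including the conclusion of (c), applies both to $f_0$ with $\mu=\lambda$ and to $f_1(x,-v)$ with $\mu=-\lambda$. Reverse the second solution in time, and join the two by $h=0$ on $[\eps L,T-\eps L]$. We get a solution of \eqref{eq:reduced} on $[0,T]$, with $\mu=\lambda$, which goes from $f_0$ to $f_1$.

Define $f$ by \eqref{eq:f} with $R=1$. At $t=0$ and $t=T$ we have $\Phi=0$ and, by \eqref{eq:compat}, $M_h=M$ and $P_h=0$. So $f(0)=f_0$ and $f(T)=f_1$. The other assertions follow from Section \ref{sec:back} and Lemma \ref{lem:unique}. \qed

\subsection{Proof of Theorem \ref{thm:main} in case (ii)}
Set
\[
\sigma:=\tfrac12\min(1,m-d-1),\qquad m':=d+1+\sigma\le m-\sigma,
\]
and fix $q\in(0,1/2]$ such that $C_0q^\sigma\le1$.

\emph{Step 1. Iteration.} Let $h_0:=f_0$. Choose $\eps_0\in(0,1]$ with $\eps_0(1+N_m(D_1f_0))\le c_0$ and $4L\eps_0<T$, and put $\eps_n:=q^n\eps_0$. For $n\ge0$, we apply Proposition \ref{prop:stage} with $\mu=\lambda$, parameter $\eps_n$ and datum $h_n$, and call $h_{n+1}$ the final state.

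Let $A_n:=N_m(D_{\eps_n}h_n)$. Since $D_{\eps_{n+1}}\le D_{\eps_n}$, estimate (b) gives $A_{n+1}\le C_0A_n$. Hence $A_n\le q^{-\sigma n}A_0$ and $\eps_n(1+A_n)\le c_0$, so the iteration can always be continued. Gluing the successive solutions, we obtain $(h,\Phi,g)$ on $[0,t_0)$, where $t_0:=L\eps_0/(1-q)<T/2$.

From now on the constants may depend on the data, but not on $n$ or $t$. For $n\ge1$, (b) gives
\[
N_{m,\eps_n}(D_{\eps_n}h_n)\le q^{-m}N_{m,\eps_{n-1}}(D_{\eps_{n-1}}h_n)\le q^{-m}C_0A_{n-1}\le C\eps_n^{-\sigma}.
\]
By (a), on the $n$-th time interval,
\[
D_{\eps_n}h+\eps_n|g|\le C\eps_n^{-\sigma}(\eps_n^{-1}+|v|)^{-m}\le C(\eps_n^{-1}+|v|)^{-m'}.
\]
On this interval, $t_0-t$ is comparable to $\eps_n$.

The same construction with $f_1(x,-v)$ and $\mu=-\lambda$ gives, after time reversal, a solution on $(t_1,T]$ ending at $f_1$, with $t_1>T/2$. We set $h=g=0$ and $\Phi=0$ on $[t_0,t_1]$. Let $\varrho(t):=\dist(t,[t_0,t_1])$. Wherever $\varrho>0$, we have shown that
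\begin{equation}\label{eq:decay}
|h|+|\nabla_vh|+\varrho|\nabla_xh|+\varrho|g|\le C(\varrho^{-1}+|v|)^{-m'},\qquad|\Phi|\le C\varrho^{-2}.
\end{equation}

\emph{Step 2. Regularity at $t_0$ and $t_1$.} Integrating \eqref{eq:decay} in $v$, we find
\[
\|h\|_{L^1}\le C\varrho^{1+\sigma},\qquad|\dot M_h|+|P_h|+\|J_h\|_{L^\infty}\le C\varrho^\sigma.
\]
Since $\St\Phi$ vanishes on $B_0$, it follows that
\begin{equation}\label{eq:U}
|U|\le C\varrho^{-2}\ \text{ on }\T^d,\qquad|U|\le C\varrho^\sigma\ \text{ on }B_0.
\end{equation}
Consequently $h$, $\nabla_{x,v}h$, $g$, $v\cdot\nabla_xh$ and $(U-v)\cdot\nabla_vh$ are all $O(\varrho^{m'-2})$, uniformly in $(x,v)$. By the equation, so is $\partial_th$. Thus $h$ is $\C^1$ and $g$ is continuous up to and across $t_0$ and $t_1$, and \eqref{eq:reduced} holds everywhere. Also $M_h\in\C^1([0,T])$.

Define $f$ by \eqref{eq:f} with $R:=\varrho^{-4}$, the last term being $0$ on $[t_0,t_1]$. This last term is supported in $\{|v|\ge\varrho^{-4}\}$, so it vanishes near each point $(t_i,x,v)$, $i=0,1$. Its $L^1$ norm is $O(\varrho^2)$. The middle term of \eqref{eq:f} is $\C^1$ and supported above $B_0$, where $U$ is continuous in $(t,x)$ by \eqref{eq:U}.

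Therefore $f$ is $\C^1$, belongs to $\C^0([0,T];L^1)$, and the control \eqref{eq:G} is continuous. Together with Section \ref{sec:back}, this proves all the assertions except uniqueness.

\emph{Step 3. Uniqueness.} Let $\tilde f$ be as in the statement and $\phi:=\tilde f-f$. The field $W=\tilde U-U=\St j_\phi$ is bounded. By Lemma \ref{lem:unique} and continuity, $\phi=0$ on $[0,t_0]$, and then on $[t_0,t_1]$.

Let $(X,V)$ be a characteristic of $\tilde U$ on $(t_1,T]$. We claim that there are $\tau>0$ and $C$, independent of the characteristic, such that
\begin{equation}\label{eq:claim}
\jap{V(t)}^{m'}|\nabla_vf(s,X(s),V(s))|\le C,\qquad t_1<s<t\le t_1+\tau.
\end{equation}
Since $|\tilde U|\le C\varrho^{-2}$, formula \eqref{eq:V} gives $\jap{V(t)}\le C(\varrho(s)^{-1}+|V(s)|)$. We examine the three terms of \eqref{eq:f}.
\begin{itemize}
\item For $h$, the claim follows from \eqref{eq:decay}.
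\item The $v$-gradient of the last term is $O(\varrho^{-2}R^{-d-2})$ and is supported in $\{R\le|v|\le2R\}$. It contributes at most $C\varrho^{-2}R^{m'-d-2}=C\varrho^{2-4\sigma}\le C$.
\item If the middle term contributes, then $X(s)\in\supp\beta$ and $|V(s)|\le2$. Since $\tilde U$ is bounded on $B_0$, the characteristic stays in $B_0$, with speed at most $3$, for a fixed time $\tau>0$.
\end{itemize}
This proves \eqref{eq:claim}.

Now let $s_1\downarrow t_1$ in \eqref{eq:duhamel}. The first term tends to zero, because $\phi$ is continuous, vanishes at $t_1$ and decays in $v$ uniformly in $t$. Using \eqref{eq:claim} and $m'>d+1$, we get
\[
N_{m'}(\phi(t))\le C\int_{t_1}^t\|W(s)\|_{L^\infty}\ud s\le C\int_{t_1}^tN_{m'}(\phi(s))\ud s,\qquad t_1<t\le t_1+\tau.
\]
So $\phi=0$ up to time $t_1+\tau$, and then up to time $T$ by Lemma \ref{lem:unique}. \qed

\subsection{Nonnegative solutions}

\begin{proposition}\label{prop:positive}
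In case (i) of Theorem \ref{thm:main}, assume that $f_0,f_1\ge0$ and that neither vanishes identically on $\omega\times\R^d$. Then $G$ can be chosen so that, in addition, $f\ge0$.
\end{proposition}

\begin{proof}
Choose $x_i\in\omega$ with $f_i(x_i,\cdot)\not\equiv0$, for $i=0,1$. Add to $a$ a nonnegative function of $\C_c^\infty([0,L)\times\omega)$ which is positive at $(0,x_0)$ and $(0,x_1)$. This preserves (R1)--(R3). The vanishing of $a$ near $s=0$ only served for gluing, which does not occur at $t=0$ or $t=T$.

By \eqref{eq:FJ}, $h\ge0$. The function $M-M_h$ is nondecreasing on $[0,\eps L]$, equals $M>0$ on $[\eps L,T-\eps L]$, and is nonincreasing afterwards. Its derivative does not vanish at $0$ or $T$, since $\theta'(0)\ne0$. Hence $M-M_h\ge ct(T-t)$ for some $c>0$.

On the other hand, $\Phi-\beta P_h$ is Lipschitz in $t$, vanishes at $t=0$ and $t=T$, and is supported in $B$. Let $\beta_1\in\C_c^\infty(\omega)$ be nonnegative, of integral $1$, and positive on $\overline B$. Then $|\Phi-\beta P_h|\le C(M-M_h)\beta_1$.

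In \eqref{eq:f}, take $R$ constant and replace $\beta(x)\psi_0(v)$ by $\beta_1(x)R^{-d}\psi_0(v/R)$. This changes neither $M_f$ nor $j_f$, and only enlarges $K$ by $\supp\beta_1$. Since $|\psi|\le C\psi_0$, we have $f\ge0$ for $R$ large.
\end{proof}

\section{Conclusion and perspectives}

Corollary \ref{cor} settles the exact controllability of \eqref{eq:VS} by regular solutions when the control is compactly supported in $\omega$. If the source $1_\omega G$ may reach $\partial\omega$, our results say that the hyperplane condition on $\omega$ is sufficient, and that the same condition on $\overline\omega$ is necessary. We leave open the borderline sets for which only $\overline\omega$ satisfies it.

The obstruction uses both incompressibility and the normalisation $\int U\ud x=0$, so it does not apply to electric fields. It would be interesting to adapt Section 3 to the Vlasov-Poisson system with large data and an arbitrary control region.

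\appendix

\section{The Stokes system}

For an $\R^d$-valued distribution $j$ on $\T^d$, define $\St j$ by $\widehat{\St j}(0)=0$ and
\[
\widehat{\St j}(k)=\frac1{4\pi^2|k|^2}\Big(\hat j(k)-\frac{k\cdot\hat j(k)}{|k|^2}\,k\Big),\qquad k\ne0 .
\]
Then $U=\St j$ is the only divergence-free field of zero mean such that $-\Delta U+\nabla p=j-\int j$ for some $p$. The operator $\St$ is symmetric and preserves smoothness. By Calder\'on-Zygmund theory, it is bounded from $L^r$ to $W^{2,r}$ for $1<r<\infty$. For $r>d$ it is therefore bounded from $L^r$ to $\C^1$. By duality, it maps finite measures into $L^1$.

\begin{lemma}\label{lem:span}
Let $\Lambda$ be primitive with $\rk\Lambda\ge2$, and let $x\notin B+H_\Lambda$. Then $\{u^\Lambda(x);\ u\in\A\}=\Lambda_\R$.
\end{lemma}

\begin{proof}
The subtorus $Y:=x+H_\Lambda$ does not meet $B$. Let $\nu$ be its Haar probability measure. Let $\xi\in\Lambda_\R$ be orthogonal to all the vectors $u^\Lambda(x)$, that is, $\int\xi\cdot u\ud\nu=0$ for all $u\in\A$. We must show that $\xi=0$.

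Take any $\varphi\in\C_c^\infty(B;\R^d)$ of zero mean and put $u=\St\varphi$. By Poincar\'e's lemma, $u_i=\sum_l\partial_lA_{il}$ on $B$ for a smooth antisymmetric matrix $A$. Let $\zeta\in\C_c^\infty(B)$ be equal to $1$ on $B_0$, and set $\tilde u_i:=\sum_l\partial_l(\zeta A_{il})$. This field is supported in $B$, divergence free and of zero mean, so $\tilde u=\St(-\Delta\tilde u)$. Hence $u-\tilde u\in\A$, and $u-\tilde u=u$ on $Y$. With $\Theta:=\St(\xi\nu)\in L^1$, we obtain
\[
\int_{\T^d}\varphi\cdot\Theta\ud x=\int\xi\cdot\St\varphi\ud\nu=0 .
\]
Thus $\Theta$ is constant on $B$.

Outside $Y$ we have $-\Delta\Theta+\nabla p=-\xi$ and $\div\Theta=0$. There $p$ is harmonic, so $\Theta$ is biharmonic and hence real analytic. Since $Y$ has codimension at least two, $\T^d\setminus Y$ is connected. Therefore $\Theta$ is constant almost everywhere, and $\widehat\Theta(k)=0$ for $k\ne0$.

For $k\in\Lambda$ we have $\hat\nu(k)=e^{-2\pi ik\cdot x}\ne0$. So $\xi$ is parallel to every nonzero $k\in\Lambda$. As $\rk\Lambda\ge2$, this forces $\xi=0$.
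\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} N. Anantharaman and F. Maci\`a. Semiclassical measures for the Schr\"odinger equation on the torus. \emph{J. Eur. Math. Soc.} vol. 16, pp. 1253--1288. 2014.

\bibitem{C} J.-M. Coron. Control and Nonlinearity. Mathematical Surveys and Monographs, vol. 136. American Mathematical Society, 2007.

\bibitem{G} O. Glass. On the controllability of the Vlasov-Poisson system. \emph{J. Differential Equations.} vol. 195, pp. 332--379. 2003.

\bibitem{GHK1} O. Glass and D. Han-Kwan. On the controllability of the Vlasov-Poisson system in the presence of external force fields. \emph{J. Differential Equations.} vol. 252, pp. 5453--5491. 2012.

\bibitem{GHK2} O. Glass and D. Han-Kwan. On the controllability of the relativistic Vlasov-Maxwell system. \emph{J. Math. Pures Appl.} vol. 103, pp. 695--740. 2015.

\bibitem{GHo} O. Glass and T. Horsin. Lagrangian controllability at low Reynolds number. arXiv:1602.03045. 2016.

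\bibitem{JP} P.-E. Jabin and B. Perthame. Notes on mathematical problems on the dynamics of dispersed particles interacting through a fluid. In \emph{Modeling in Applied Sciences, a Kinetic Theory Approach.} Birkh\"auser, Boston. 2000.

\bibitem{LR} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations.} vol. 20, pp. 335--356. 1995.

\bibitem{M} I. Moyano. On the controllability of the 2-D Vlasov-Stokes system. arXiv:1510.07210. 2015.

\bibitem{M2} I. Moyano. Local null-controllability of the 2-D Vlasov-Navier-Stokes system. arXiv:1607.05578. 2016.

\bibitem{UO} S. Ukai and T. Okabe. On classical solutions in the large in time of two-dimensional Vlasov's equation. \emph{Osaka J. Math.} vol. 15, pp. 245--261. 1978.

\end{thebibliography}

\end{document}
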